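\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Rea}{\mathrm{Re}\,}
\newcommand{\ov}{\overline}

\begin{document}

\title{Exact AC--Conductivity of Charge Density Wave Fluctuations
Pinned by Quenched Impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}.\quad
Above the Peierls transition, charge density wave fluctuations carry a
collective current which is pinned by impurities. The linear
Ginzburg--Landau--Langevin theory of this effect was previously solved with
the impurities replaced by a uniform term. It is solved here for point
impurities at random positions, at any concentration and strength. For random
pinning phases the conductivity is exactly a Drude line plus a pinned mode,
both determined by one ordinary differential equation. For strong pinning and
weak damping the pinned mode has a Planck shape, and its frequency stays finite
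at the mean field transition. The divergence of the dc conductivity is cut
off. The impurity coupling of the earlier theory is also solved without
averaging. Its zero--frequency line with half the spectral weight proves to be
spurious, and its pinned mode is washed out by dilute strong impurities. Two
bounds on the conductivity are shown to hold in the full nonlinear theory.

\section{Introduction}

Several quasi one--dimensional conductors show a far infrared peak well above
the temperature at which a charge density wave (CDW) forms
\cite{GVK94,SDA95}. The peak resembles the pinned Fr\"ohlich mode of the
ordered state. This suggests that it is due to fluctuating pieces of CDW held
by impurities.

Without pinning, the collective conductivity of these fluctuations is a Drude
line. It is the analogue of the Aslamazov--Larkin (AL) term in superconductors,
and its height diverges at the mean field transition \cite{ABB74,TS78,JS82}.
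Pinning reduces the dc conductivity \cite{FRV74}. Schulz calculated this
reduction for commensurate systems \cite{Sch80}.

The work closest to the present one is that of Wonneberger \cite{W99}. He added
a local phase breaking term to the linear Ginzburg--Landau--Langevin (GLL)
equation and calculated the frequency dependent conductivity. He obtained a
relic of the AL line and a pinned mode, each with half the spectral weight, and
a weak amplitude mode. To make the equation solvable he replaced the sum over
impurities by an integral, and he identified this step as his crudest
assumption. It removes the randomness from the problem. Moreover, all his
impurities pin the same phase, which is not the case in an incommensurate CDW.

The collective response with true randomness has mainly been studied at fixed
amplitude, in the phase model of Fukuyama, Lee and Rice \cite{FL78,LR79}. Its
low frequency response at zero temperature was analysed in
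\cite{FV81,AR94,Fo02}, and its response at finite temperature was expanded in
the disorder in \cite{MPV07}. Hydrodynamic theories take the pinning frequency
as an input \cite{DGH17}. Large--$N$ methods give order parameter correlations
in two dimensions \cite{OF24}. The formally exact calculation in \cite{B04}
concerns the single particle conductivity in a static order parameter field.
The static distortions which impurities induce above the transition, i.e.\
their Friedel oscillations, are well known in theory \cite{SP76,TF94} and from
X--ray work \cite{PRR02}. We know of no calculation of the collective ac
conductivity above the transition which keeps both the amplitude fluctuations
and the quenched disorder to all orders.

Such a calculation is given here. The current is quadratic in the order
parameter, so the conductivity is in general a two--particle quantity. We show
that for two impurity couplings it reduces to one--particle Green's functions.
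These can be averaged exactly by the method of Frisch and Lloyd \cite{FL60},
Halperin \cite{H65} and Kotani \cite{K76}; see \cite{LGP88,CT16} for reviews.
The averaging method is theirs. The reduction and the resulting
conductivities, (\ref{main}) and (\ref{aligned}), are the new results. The
second formula also corrects the result of \cite{W99} for the model studied
there.

Sec.~2 sets up the GLL equation. Sec.~3 introduces the impurities and states
the disorder averages. Secs.~4 and 5 give the conductivity for random and for
aligned pinning phases. Sec.~6 treats the quartic term. The longer derivations
are collected in three appendices.

\section{Ginzburg--Landau--Langevin Approach}

The order parameter is $\Delta=U+iV$. As in \cite{W99}, the soft phonon
frequency is $\omega_0=\omega_A\sqrt{\epsilon}$, where $\omega_A$ is the
frequency of the amplitude mode and $\epsilon=\ln(T/T_{RL})>0$ measures the
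distance from the mean field transition. The damping constant is $\gamma$ and
the correlation length is $\xi$. We set the velocity $\omega_0\xi$, which is
independent of $\epsilon$, equal to one. Then $\omega_k^2=\omega_0^2+k^2$.

The free energy of a chain of length $L$ is $M\Phi$, with
$M=2/(\pi\hbar v_F\omega_A^2)$ and
\begin{equation}\label{Phi}
\Phi=\int dx\left[\tfrac12|\partial_x\Delta|^2+\tfrac12\omega_0^2|\Delta|^2
+\tfrac14\beta|\Delta|^4\right]+\Phi_{imp}.
\end{equation}
The GLL equation is
\begin{equation}\label{GLL}
\ddot U+\gamma\dot U=-\frac{\delta\Phi}{\delta U}+\Gamma_U,\qquad
\ddot V+\gamma\dot V=-\frac{\delta\Phi}{\delta V}+\Gamma_V .
\end{equation}
The Langevin forces are independent white noises of strength $2\gamma\Theta$,
where $\Theta=k_BT/M$.

The collective current density \cite{Sch80,W99} is
$j=\frac{ib}{2}(\dot\Delta\Delta^*-\Delta\dot\Delta^*)=-b(U\dot V-V\dot U)$,
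with a microscopic constant $b$. With $\sigma_0=b^2/M$ and $s=-i\omega$ the
Kubo formula becomes
\begin{equation}\label{Kubo}
\sigma(\omega)=\frac{\sigma_0}{L\Theta}\int_0^\infty dt\,e^{-st}
\langle Q(t)Q(0)\rangle,\qquad Q=\int dx\,(U\dot V-V\dot U).
\end{equation}
In equilibrium the velocities are Gaussian and independent of $\Delta$. Hence
$\langle Q^2\rangle=\Theta Lw$, and the spectral weight is
\begin{equation}\label{sum}
W\equiv\int_{-\infty}^\infty d\omega\,\Rea\sigma(\omega)=\pi\sigma_0w,\qquad
w=\frac1L\int dx\,\langle|\Delta|^2\rangle .
\end{equation}

The quantity $Q$ is the angular momentum in the $(U,V)$ plane. Let
$\partial_\alpha$ denote the derivative under the global rotation
$\Delta\to e^{i\alpha}\Delta$. Then (\ref{GLL}) gives
\begin{equation}
\dot Q=-\gamma Q-\partial_\alpha\Phi+\int dx\,(U\Gamma_V-V\Gamma_U).
\end{equation}
The last term is uncorrelated with the past. For any phase invariant $\Phi$,
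linear or not, the correlation of $Q$ therefore decays as $e^{-\gamma t}$, and
\begin{equation}\label{Drude}
\sigma(\omega)=\frac{\sigma_0\,w}{\gamma-i\omega}.
\end{equation}
In the pure linear theory $w=\Theta/\omega_0$. The dc value is then the known
result $\sigma_F=\sigma_0\Theta/(\gamma\omega_0)\propto\epsilon^{-1/2}$,
eq.~(26) of \cite{W99}. We put $\beta=0$ until Sec.~6.

\section{Breaking of Phase Invariance by Quenched Impurities}

The impurity positions $x_i$ form a Poisson process of density $n$. The first
coupling to be studied is
\begin{equation}\label{F}
\Phi_{imp}=\sum_i\left[\tfrac12u_i|\Delta(x_i)|^2
-\Rea\big(h_i^*\Delta(x_i)\big)\right].
\end{equation}
The term with $h_i$ is the backscattering term. At fixed amplitude it is the
pinning energy of \cite{FL78,LR79}. The term with $u_i\ge0$ is a local
stiffness, which limits the amplitude that the impurity can induce. The pairs
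$(u_i,h_i)$ are independent and identically distributed, with
$\ov u<\infty$ and $\ov{|h|^2}<\infty$. The bar denotes the disorder average.
As is appropriate for an incommensurate CDW, the phase of $h_i$ is uniformly
distributed and independent of $u_i$ and $|h_i|$.

The second coupling is
\begin{equation}\label{C}
\Phi_{imp}=\sum_i\tfrac12u_i\,U(x_i)^2 .
\end{equation}
Here all pinning phases are aligned. For equal $u_i=u$ this is eq.~(29) of
\cite{W99} with a contact interaction, before the impurity average is taken.
The scale frequency used there is given by $2\omega_i^2=nu$.

Both couplings lead to the random operator
\begin{equation}
H=-\partial_x^2+\omega_0^2+\sum_iu_i\,\delta(x-x_i)\ \ge\ \omega_0^2,\qquad
G_z=(H-z)^{-1}.
\end{equation}
All averages below refer to the limit $L\to\infty$. For $z$ outside
$[\omega_0^2,\infty)$ define
\begin{equation}
\kappa=\sqrt{\omega_0^2-z},\quad\Rea\kappa>0,\qquad
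\Lambda(p)=n\,\ov{(1-e^{-pu})}.
\end{equation}
Let $\phi(q)$, $q\ge0$, be the unique solution of
\begin{equation}\label{ODE}
\phi''=\left[1+\frac{\Lambda(q/\kappa)}{\kappa q}\right]\phi,\qquad
\phi(0)=1,\quad\phi(\infty)=0 .
\end{equation}
Appendix A shows that
\begin{align}
g(z)&\equiv\ov{G_z(x,x)}=\frac1\kappa\int_0^\infty dq\,\phi^2,\label{g}\\
g_h(z)&\equiv\frac1L\,\ov{\sum_i|h_i|^2G_z(x_i,x_i)}
=\frac n\kappa\int_0^\infty dq\,\phi^2\;\ov{|h|^2e^{-qu/\kappa}},\label{gh}\\
\ov G(k,z)&\equiv\int dx\,e^{-ikx}\,\ov{G_z(x,0)}
=\frac1\kappa\sum_\pm\int_0^\infty dq\,\phi\,({\cal K}\pm ik)^{-1}\phi .
\label{Gk}
\end{align}
The operator in (\ref{Gk}) acts on $L^2(0,\infty)$ and is
\begin{equation}\label{K}
{\cal K}=\kappa\,{\cal N}+\Lambda(q/\kappa),\qquad
{\cal N}=-\partial_q\,q\,\partial_q+q .
\end{equation}
Here $\cal N$ is the self--adjoint Laguerre operator. Its eigenfunctions are
$e_m=\sqrt2\,e^{-q}L_m(2q)$, with eigenvalues $2m+1$, $m=0,1,\dots$

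\section{Fluctuation Conductivity for Random Pinning Phases}

For the coupling (\ref{F}) we write $\Delta=\Delta_0+\delta\Delta$, where
\begin{equation}
\Delta_0(x)=\sum_iG_0(x,x_i)\,h_i
\end{equation}
is the static field of the Friedel oscillations. The remainder $\delta\Delta$
is a centred Gaussian field. It obeys the phase invariant equation obtained by
setting all $h_i=0$. The current splits accordingly:
\begin{equation}
Q=Q_D+Q_P,\qquad
Q_D=\mathrm{Im}\int dx\,\delta\Delta^*\,\delta\dot\Delta,\qquad
Q_P=\mathrm{Im}\int dx\,\Delta_0^*\,\delta\dot\Delta .
\end{equation}
The cross correlation of $Q_D$ and $Q_P$ is odd in $\delta\Delta$ and vanishes.

Equation (\ref{Drude}) applies to $Q_D$ in every impurity configuration, with
$w$ replaced by $2\Theta L^{-1}\mathrm{Tr}\,H^{-1}$. For $Q_P$ we need the
velocity correlation of each real component of $\delta\Delta$. Its Laplace
transform is $\Theta s\,(s^2+\gamma s+H)^{-1}=-i\omega\Theta\,G_z$, where from
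now on
\begin{equation}
z=\omega^2+i\gamma\omega .
\end{equation}
Thus $Q_P$ contributes
\begin{equation}\label{QP}
-\frac{i\omega\sigma_0}{L}\int dx\,\Delta_0^*\,G_z\Delta_0
=-\frac{i\omega\sigma_0}{L}\sum_{i,j}h_i^*h_j\,
\big[H^{-2}(H-z)^{-1}\big](x_i,x_j).
\end{equation}
Since $H$ does not depend on the phases of the $h_i$, the phase average leaves
only the terms $i=j$. We then use the identity
\begin{equation}
\frac1{\lambda^2(\lambda-z)}=\frac1{z^2}
\left[\frac1{\lambda-z}-\frac1\lambda-\frac z{\lambda^2}\right]
\end{equation}
and obtain the main result:
\begin{equation}\label{main}
\boxed{\ \ov{\sigma(\omega)}
=\frac{2\sigma_0\Theta\,g(0)}{\gamma-i\omega}
-i\omega\sigma_0\,\frac{g_h(z)-g_h(0)-z\,g_h'(0)}{z^2}\ }
\end{equation}
Together with (\ref{ODE})--(\ref{gh}) it holds for every concentration,
distribution of strengths, damping and frequency. We call the two terms
$\sigma_D$ and $\sigma_P$. Their spectral weights are
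\begin{equation}
W_D=2\pi\sigma_0\Theta\,g(0),\qquad W_P=\pi\sigma_0\,g_h'(0).
\end{equation}

Some properties are independent of the distribution. The disorder lowers the
Drude line but does not broaden it. The spectral theorem gives
$g_h(z)=\int dm(\lambda)/(\lambda-z)$ with a positive measure $dm$ on
$\lambda\ge\omega_0^2$. Therefore
\begin{equation}
\Rea\sigma_P=\sigma_0\int\frac{dm(\lambda)}{\lambda^2}\,
\frac{\gamma}{\gamma^2+(\lambda/\omega-\omega)^2}.
\end{equation}
The pinned mode thus starts as $\omega^2$ and rises monotonically up to
$\omega_0$. Its maximum cannot lie below the soft phonon frequency. Its weight
is $\pi\sigma_0\ov{|\Delta_0|^2}$. This weight is supplied by the Friedel
oscillations and is not taken from the thermal fluctuations.

For weak pinning we put $u_i=0$. Then $\phi=e^{-q}$, $g=1/(2\kappa)$ and
$g_h=n\ov{|h|^2}/(2\kappa)$. The Drude line keeps the height $\sigma_F$, and
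\begin{equation}\label{weak}
\sigma_P=-i\omega\sigma_0\,\frac{n\ov{|h|^2}}{4\omega_0^3}\,
\frac{2\omega_0+\kappa}{\kappa\,(\omega_0+\kappa)^2},\qquad
\frac{W_P}{W_D}=\frac{n\ov{|h|^2}}{4\Theta\omega_0^2}.
\end{equation}
This is an inverse square root peak at $\omega_0$, rounded by the damping. Its
relative weight grows as $1/\epsilon$.

For strong pinning we put $h_i=u_i\,d\,e^{i\theta_i}$ and let $u_i\to\infty$.
The order parameter is then clamped to $d\,e^{i\theta_i}$ at $x_i$. As in
\cite{FL78}, the chain falls into segments, and the left side of (\ref{QP}) can
be evaluated directly. There are $n^2e^{-n\ell}d\ell$ segments of length $\ell$
per unit length. Their modes are $\sqrt{2/\ell}\,\sin kx$ with $k=m\pi/\ell$,
$m\ge1$. Inside a segment $\Delta_0''=\omega_0^2\Delta_0$, so two partial
integrations give
\begin{equation}
\int_0^\ell dx\,\Delta_0\sin kx
=\frac k{\omega_k^2}\big[\Delta_0(0)-(-1)^m\Delta_0(\ell)\big].
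\end{equation}
The phase averaged squared overlap with a normalized mode is
$4d^2k^2/(\ell\omega_k^4)$. We change variables from $\ell$ to $k$ and sum the
geometric series in $m$. The result is
\begin{equation}\label{strong}
\sigma_P=-i\omega\sigma_0\int_0^\infty dk\,
\frac{4nd^2\,k\,N(k)}{\omega_k^4\,(\omega_k^2-z)},\qquad
N(k)=\frac n{e^{\pi n/k}-1},
\end{equation}
where $N$ is the known integrated density of states \cite{LGP88}. Since
$g(0)=\int dN/\omega_k^2$, a partial integration gives $W_P/W_D=nd^2/\Theta$,
independent of $\omega_0$. For $\gamma\to0$ the absorption vanishes below
$\omega_0$, and above it
\begin{equation}\label{Planck}
\Rea\sigma_P=\frac{2\pi\sigma_0\,n^2d^2}
{\omega^3\left[\exp\left(\pi n/\sqrt{\omega^2-\omega_0^2}\right)-1\right]} .
\end{equation}
For $n\xi\ll1$ the maximum lies at $\sqrt{3/2}\,\omega_0$. For $n\xi\gg1$,
(\ref{Planck}) is Planck's function of the variable $\pi n/\omega$, and the
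maximum lies at $\omega=\pi n/2.82\approx1.11\,n$. The pinning frequency is
then proportional to the concentration, as expected for local pinning. It does
not soften as $\epsilon\to0$.

The dc conductivity for strong pinning follows from the trace of $H^{-1}$ over
one segment, which is $(\omega_0\ell\coth\omega_0\ell-1)/(2\omega_0^2)$.
Expanding the hyperbolic cotangent in exponentials and averaging gives
\begin{equation}
\frac{\ov{\sigma(0)}}{\sigma_F}=1-2\nu+2\nu^2\,\Psi'(1+\nu),\qquad
\nu=\frac{n\xi}2,
\end{equation}
where $\Psi$ is the digamma function.

At intermediate strength, (\ref{ODE}) is solvable in closed form when $u$ is
exponentially distributed, a case known from \cite{N83}. Then
$\Lambda(p)=n\ov up/(1+\ov up)$, and $\phi$ is a Whittaker function:
\begin{equation}
\phi(q)=\frac{{\cal W}_{-n/2\kappa,\,1/2}(2q+2\kappa/\ov u)}
{{\cal W}_{-n/2\kappa,\,1/2}(2\kappa/\ov u)} .
\end{equation}

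Finally, any nonzero stiffness cuts off the AL divergence. At $z=0$ put
$f(p)=\phi(\omega_0p)$, so that $g(0)=\int_0^\infty f^2dp$. As
$\omega_0\to0$, $f$ increases to the bounded solution of $f''=\Lambda(p)f/p$
with $f(0)=1$. Because $\Lambda(\infty)>0$, this solution decays like
$\exp(-\mathrm{const}\sqrt p\,)$, and $g(0)$ stays finite. In the exponential
case $f\propto tK_1(t)$ with $t=2\sqrt{n(p+1/\ov u)}$. The Bessel function
identity $[t^4(K_1^2-K_2^2)]'=6t^3K_1^2$ then gives
\begin{equation}\label{sat}
\lim_{\omega_0\to0}\ov{\sigma(0)}=\frac{2\sigma_0\Theta}{3\gamma\ov u}
\left[\frac{K_2(t_0)^2}{K_1(t_0)^2}-1\right],\qquad t_0=2\sqrt{n/\ov u}.
\end{equation}
This crosses over from $\sigma_0\Theta/(\gamma\sqrt{n\ov u})$ for weak
impurities to $2\sigma_0\Theta/(3\gamma n)$ for strong ones.

\section{Fluctuation Conductivity for Aligned Pinning Phases}

For the coupling (\ref{C}), $U$ and $V$ are independent centred Gaussian
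fields, and only $U$ feels the impurities. Let $C_U(k,t)$ and $C_V(k,t)$ be
their disorder averaged correlation functions. Since $C_V$ is not random,
Gaussian decoupling and the disorder average give exactly
\begin{equation}\label{Wick}
\frac1L\,\ov{\langle Q(t)Q(0)\rangle}=\int\frac{dk}{2\pi}
\left[2\dot C_U\dot C_V-C_U\ddot C_V-\ddot C_UC_V\right].
\end{equation}
Define
\begin{equation}\label{rz}
r_\pm=-\frac\gamma2\pm i\sqrt{\omega_k^2-\frac{\gamma^2}4},\qquad
z_\pm=\omega_k^2-(s+\gamma)(s-2r_\pm).
\end{equation}
The time integral is carried out in Appendix B, with the result
\begin{equation}\label{aligned}
\boxed{\ \ov{\sigma(\omega)}=\sigma_0\Theta\int\frac{dk}{2\pi}
\left[\frac{s\,\ov G(k,0)}{\omega_k^2-z}
-\sum_\pm\frac{(s-2r_\pm)^2\;\ov G(k,z_\pm)}
{r_\pm(2r_\pm+\gamma)(s-r_\pm)}\right]\ }
\end{equation}
Together with (\ref{Gk}), this solves the impurity model of \cite{W99} without
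the early average.

The averaged model of \cite{W99} corresponds to
$\ov G(k,z)=(\omega_k^2+2\omega_i^2-z)^{-1}$. Even in this case
(\ref{aligned}) differs from eq.~(42) of that paper. The reason is the
following. With $C=C_U+C_V$ and $B=C_U-C_V$, the bracket in (\ref{Wick}) equals
\begin{equation}
\tfrac12\big(\dot C^2-C\ddot C\big)-\tfrac12\big(\dot B^2-B\ddot B\big).
\end{equation}
Only the first term is kept in \cite{W99}. The function $B$ is the anomalous
correlation $\langle\Delta_k(t)\Delta_{-k}(0)\rangle$. It vanishes without
pinning, but not once phase invariance is broken. The second term cancels the
$UU$ and $VV$ products, and these are the origin of the AL relic found there.

For the averaged model at $\omega=0$, the bracket in (\ref{aligned}) reduces to
$2\gamma^{-1}(\omega_k^2+\omega_i^2+\omega_i^4/\gamma^2)^{-1}$. Hence
\begin{equation}\label{dcavg}
\sigma(0)=\sigma_F\left[1+\frac{\omega_i^2}{\omega_0^2}
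+\frac{\omega_i^4}{\gamma^2\omega_0^2}\right]^{-1/2}.
\end{equation}
A uniform phase breaking term is a commensurability term, and (\ref{dcavg}) is
a reduction of the kind found by Schulz \cite{Sch80}. For the values
$\omega_0=40\gamma$ and $\omega_i=16\gamma$ of Fig.~1 in \cite{W99} it gives
$0.154\,\sigma_F$. The AL relic alone would give $0.5\,\sigma_F$.

The effect of the randomness is clearest when $n$, $\gamma$ and $\omega$ are
small, at fixed $\omega_0$ and fixed distribution of $u$. Let all three be
proportional to a parameter $\eta\to0$. Appendix B shows that
\begin{equation}\label{dilute}
\ov{\sigma(\omega)}=\sigma_0\Theta\int\frac{dk}{2\pi\,\omega_k^2}\sum_\pm
\frac1{\gamma-i\omega+nv_k\,\rho_\pm(k)}+o(1/\eta),
\end{equation}
where the leading term is of order $1/\eta$ and
\begin{equation}
v_k=\frac{|k|}{\omega_k},\qquad
\rho_\pm(k)=\ov{\left(\frac u{u\mp2i|k|}\right)} .
\end{equation}
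For equal strengths the contribution of wave number $k$ is shifted and
broadened by
\begin{equation}
\omega_p(k)=nv_k\,\frac{2|k|u}{u^2+4k^2},\qquad
\delta\gamma(k)=nv_k\,\frac{u^2}{u^2+4k^2}.
\end{equation}
The ratio of shift to added width is $2|k|/u$, and the relevant wave numbers
are of order $1/\xi=\omega_0$.

For $u\to0$ at fixed $nu$, the shift becomes the pinning frequency
$\omega_i^2/\omega_k$ of \cite{W99}. The leading term of (\ref{dilute}) then
tends to
\begin{equation}
\frac{\gamma\,\sigma_F}{\sqrt{(\gamma-i\omega)^2+\omega_i^4/\omega_0^2}} .
\end{equation}
The pinned mode carries the entire weight $\pi\gamma\sigma_F$, not half of it.
For $u\to\infty$, on the other hand, $\rho_\pm\to1$. Then (\ref{dilute}) is a
superposition of Lorentzians centred at zero frequency, and no pinned mode
remains on this frequency scale. The peak of \cite{W99} therefore describes
weak aligned impurities. It is a different excitation from the pinned mode of
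Sec.~4.

\section{Discussion of Nonlinear Fluctuations}

The line shape is not available for $\beta>0$, but two bounds are. Consider
(\ref{GLL}) on a finite lattice of arbitrary mesh, with any confining
polynomial $\Phi$ and any fixed impurity configuration. The coefficient
$\omega_0^2$ may have either sign. Define
\begin{equation}
w_0=\frac1L\int dx\,|\langle\Delta\rangle|^2,\qquad
\Omega^2=\frac{\langle\partial_\alpha^2\Phi\rangle}{Lw}.
\end{equation}
Thus $w_0$ is the frozen part of the intensity $w$. For the coupling (\ref{F}),
$\langle\partial_\alpha^2\Phi\rangle=\sum_i\Rea(h_i^*\langle\Delta(x_i)\rangle)$
is the pinning energy divided by $M$. Appendix C proves that
\begin{equation}\label{bounds}
\sigma(0)\le\frac{\sigma_0\,(w-w_0)}{\gamma},\qquad
\max_\omega\Rea\sigma(\omega)\ge\frac{\sigma_0\,w}{\gamma+2\Omega}.
\end{equation}
Both are equalities in the phase invariant case (\ref{Drude}). The first is
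also an equality for the linear model of Sec.~4.

The frozen intensity therefore counts in the sum rule (\ref{sum}) but drops out
of the bound on the dc conductivity. The maximum of $\Rea\sigma$ must lie at a
nonzero frequency whenever
\begin{equation}
\frac{w_0}{w}>\frac{2\Omega}{\gamma+2\Omega}.
\end{equation}
This sufficient condition for a pinning peak involves, apart from $\gamma$,
only equilibrium averages.

For the coupling (\ref{F}) with $\omega_0^2>0$ and $\beta\ge0$, the quartic
term is convex. The Hessian of $\Phi$ is then at least $H$ on each component.
The Brascamp--Lieb inequality \cite{BL76} states that under this condition the
covariance matrix of the weight $e^{-\Phi/\Theta}$ is at most $\Theta H^{-1}$
on each component. Hence
\begin{equation}
\sigma(0)\le\frac{2\sigma_0\Theta}{\gamma L}\,\mathrm{Tr}\,H^{-1}.
\end{equation}
The right side is the dc conductivity of the linear theory. The dc values of
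Sec.~4, including the saturation value (\ref{sat}), are therefore upper bounds
for every quartic coupling.

\section{Summary}

The linear GLL theory of pinned CDW fluctuations has been solved with quenched
point impurities of arbitrary concentration and strength. For random pinning
phases the conductivity consists of an unbroadened Drude line and a pinned mode
carried by the Friedel oscillations. The pinned mode moves from the soft phonon
frequency for weak pinning to a frequency proportional to the concentration for
dense strong pinning. For aligned phases the exact result corrects the earlier
averaged theory and shows where its peak survives. In the nonlinear theory the
dc conductivity is bounded by the thermal variance of the order parameter.

Two problems remain open. One is the line shape in the presence of the quartic
term. The other is the quadratic coupling (\ref{C}) with a different pinning
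phase at each impurity, for which the reduction to one--particle functions is
not available. As in \cite{W99}, the coefficients of the GLL equation and of
the current are taken as given, and resistive single particle corrections are
not included. No quantitative comparison with experiment is claimed.

\appendix
\numberwithin{equation}{section}

\section{Appendix: Averaged Green's Functions}

Let $\psi_\mp$ be the solutions of $(H-z)\psi=0$ which decay at $\mp\infty$.
Put $Z=\psi_-'/\psi_-$ and $\tilde Z=-\psi_+'/\psi_+$. The variables $Z(x)$ and
$\tilde Z(x)$ depend only on the impurities to the left and to the right of
$x$, respectively. They are therefore independent, and they have the same
$x$--independent distribution. Between impurities $Z'=\kappa^2-Z^2$, and at
$x_i$ the function $Z$ jumps by $u_i$.

Partial integration gives
\begin{equation}
\psi_-^*\psi_-'(x)=\int_{-\infty}^xdx'\,
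\big(|\psi_-'|^2+\kappa^2|\psi_-|^2\big)+\sum_{x_i<x}u_i|\psi_-(x_i)|^2 .
\end{equation}
Let $I$ be the right side with $\kappa^2$ replaced by $|\kappa|^2$, and let
$a=\cos\arg\kappa>0$. Then
$\Rea(\psi_-^*\psi_-'/\kappa)=aI/|\kappa|>0$, so $\psi_-$ has no zeros. Also
$|\psi_-^*\psi_-'|\le I$ and $I\ge|\kappa|\,|\psi_-(x)|^2$. It follows that
\begin{equation}
\Rea(Z/\kappa)\ge a,\qquad |Z/\kappa|\le a^{-1}\Rea(Z/\kappa).
\end{equation}
The function
\begin{equation}
\phi(q)=\ov{e^{-qZ/\kappa}}
\end{equation}
is thus bounded by $e^{-aq}$ and analytic in $\kappa$. For $q>0$ it may be
differentiated under the average.

An interval $dx$ contains an impurity with probability $n\,dx$, independently
of $Z(x)$. Since $\phi$ does not depend on $x$,
\begin{equation}
0=-\frac q\kappa\,\ov{(\kappa^2-Z^2)\,e^{-qZ/\kappa}}-\Lambda(q/\kappa)\,\phi
=\kappa q\,(\phi''-\phi)-\Lambda(q/\kappa)\,\phi .
\end{equation}
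This is (\ref{ODE}). The coefficient in (\ref{ODE}) is bounded, because
$|\Lambda(q/\kappa)|\le n\ov uq/|\kappa|$. A solution which tends to zero
therefore has a derivative which tends to zero. The Wronskian of two such
solutions vanishes, which proves uniqueness.

The diagonal Green's function is $1/(Z+\tilde Z)$ between impurities. At an
impurity it is $1/(u_i+Z+\tilde Z)$, with $Z$ and $\tilde Z$ taken just to the
left and to the right. Seen from one impurity, the others again form a Poisson
process, independent of $(u_i,h_i)$. The representation
$1/Y=\kappa^{-1}\int_0^\infty dq\,e^{-qY/\kappa}$ now gives (\ref{g}) and
(\ref{gh}).

For (\ref{Gk}) we first take $\kappa$ real. Then $Z\ge\kappa$. Between
impurities $(Z-\kappa)'\le-2\kappa(Z-\kappa)$, so
$\ov Z\le\kappa+n\ov u/(2\kappa)$. For $x>0$,
\begin{equation}
G_z(x,0)=\frac{\exp(-\int_0^xZ\,dx')}{Z(x)+\tilde Z(x)} .
\end{equation}
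Hence $\ov{G_z(x,0)}=\kappa^{-1}\int dq\,\phi(q)\chi(q,x)$, where
\begin{equation}
\chi(q,x)=\ov{\exp\Big(-\int_0^xZ\,dx'-qZ(x)/\kappa\Big)},\qquad
\chi(q,0)=\phi(q).
\end{equation}
Differentiating with respect to $x$ as before gives
\begin{equation}
\partial_x\chi=\kappa\,(q\,\partial_q^2+\partial_q-q)\chi
-\Lambda(q/\kappa)\chi=-{\cal K}\chi .
\end{equation}
The function $\chi$ is an average of exponentials $e^{-q\zeta}$ with
$\zeta\ge1$ and $\ov\zeta<\infty$. Since
$\|{\cal N}e^{-q\zeta}\|\le\mathrm{const}\,\zeta^{1/2}$, it lies in the domain
of $\cal N$. Therefore $\chi=e^{-x{\cal K}}\phi$. This transfer operator is the
continuum counterpart of the one in \cite{CK86}. The averaged Green's function
is even in $x$, and Fourier transformation gives (\ref{Gk}).

For complex $\kappa$ with $\Rea\kappa>0$ we have $|\Lambda(q/\kappa)|\le2n$ and
$\Rea\Lambda(q/\kappa)\ge0$. The numerical ranges of $\cal K$ and its adjoint
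thus have real part at least $\Rea\kappa$. Consequently
$({\cal K}\pm ik)^{-1}$ exists and is analytic in $\kappa$. Both sides of
(\ref{Gk}) are analytic in the half plane, so the formula holds throughout.

\section{Appendix: Conductivity for Aligned Pinning Phases}

Consider an eigenmode of $H$ with eigenvalue $\lambda$. For $t>0$ its
correlation function obeys $\ddot C_U+\gamma\dot C_U+\lambda C_U=0$, with
$C_U(0)=\Theta/\lambda$ and $\dot C_U(0)=0$. Put
$R(p)=(p^2+\gamma p+\lambda)^{-1}$. The Laplace transforms of $C_U$, $\dot C_U$
and $\ddot C_U$ are then
\begin{equation}
\frac\Theta p\left[\frac1\lambda-R(p)\right],\qquad-\Theta R(p),\qquad
-\Theta p\,R(p).
\end{equation}
The free field has
\begin{equation}
C_V(k,t)=-\Theta\sum_\pm\frac{e^{r_\pm t}}{r_\pm(2r_\pm+\gamma)} .
\end{equation}
Critical damping, $r_+=r_-$, is covered by continuity.

If $C_V$ is replaced by a single exponential $e^{rt}$, the Laplace transform of
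the bracket in (\ref{Wick}) is $\Theta[(p-r)^2R(p)-r^2/\lambda]/p$ with
$p=s-r$. We sum over $r=r_\pm$ and use
\begin{equation}
\sum_\pm\frac{r_\pm}{(2r_\pm+\gamma)(s-r_\pm)}=\frac s{\omega_k^2-z},\qquad
R(s-r_\pm)=\frac1{\lambda-z_\pm}.
\end{equation}
The transform of the bracket becomes $\Theta^2\Pi(\lambda,k)$, with
\begin{equation}\label{Pi}
\Pi(\lambda,k)=\frac s{\lambda\,(\omega_k^2-z)}
-\sum_\pm\frac{(s-2r_\pm)^2}{r_\pm(2r_\pm+\gamma)(s-r_\pm)}\,
\frac1{\lambda-z_\pm}.
\end{equation}
The points $z_\pm$ are not positive real, because $\Rea(s-r_\pm)>0$ while the
poles of $R$ have negative real parts. Summing over the eigenmodes and
averaging replaces $(\lambda-z')^{-1}$ by $\ov G(k,z')$. This gives
(\ref{aligned}). As a check, $\lambda=\omega_k^2$ gives
$\Pi=2/[\omega_k^2(s+\gamma)]$, in agreement with (\ref{Drude}).

To derive (\ref{dilute}), fix $k\ne0$ and put $y=\gamma-i\omega=O(\eta)$. From
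(\ref{rz}), the values of $\kappa$ belonging to $z_\pm$ are
\begin{equation}
\kappa_\pm=\mp i|k|+y/v_k+O(\eta^2).
\end{equation}
The coefficient $\Lambda/(\kappa q)$ in (\ref{ODE}) is $O(\eta)$ uniformly in
$q$. Hence $\phi=e^{-q}+O(\eta)=e_0/\sqrt2+O(\eta)$ in $L^2$.

The operator $\kappa_\pm{\cal N}\pm i|k|$ has the eigenvalue
$y/v_k+O(\eta^2)$ on $e_0$. For small $\eta$ its other eigenvalues, and all
those of $\kappa_\pm{\cal N}\mp i|k|$, exceed $|k|$ in modulus. The
perturbation $\Lambda$ has norm at most $2n$, and
\begin{equation}
\int_0^\infty dq\,e_0^2\,\Lambda(q/\kappa_\pm)
=n\,\ov{\left(\frac u{u+2\kappa_\pm}\right)}=n\rho_\pm+O(\eta^2).
\end{equation}
Eliminating the components orthogonal to $e_0$ changes this matrix element by
$O(\eta^2)$ and adds terms of order one to the inverse operator. Since
$\Rea\rho_\pm\ge0$, the quantity $y/v_k+n\rho_\pm$ is of exact order $\eta$.
Therefore
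\begin{equation}
\ov G(k,z_\pm)=\frac{\pm i}{2|k|}\,\frac1{y/v_k+n\rho_\pm}+O(1).
\end{equation}
The coefficient of $\ov G(k,z_\pm)$ in (\ref{aligned}) is
$\mp2i/\omega_k+O(\eta)$, and the first term of (\ref{aligned}) is $O(\eta)$.
This yields the integrand of (\ref{dilute}).

It remains to interchange the limit and the $k$--integral. The inequality
(\ref{basic}) below, applied to one pair of modes, gives
$|\Pi|\le(\lambda^{-1}+\omega_k^{-2})/\gamma$. Also
$\ov G(k,0)\le\omega_k^{-2}$, since all $u_i\ge0$. The bracket in
(\ref{aligned}) is thus bounded by $2/(\gamma\omega_k^2)$, and dominated
convergence applies.

\section{Appendix: Bounds for the Nonlinear Equation}

The method is the one used for diffusion constants of Langevin particles
\cite{HP08}. The lower bound has the form of a truncated Mori fraction
\cite{M65}.

Let $X=(U,V)$ collect the lattice variables, and put $Y=\dot X$ and
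$X^\perp=(-V,U)$. Scalar products and gradients include the mesh size. Then
$Q=X^\perp\!\cdot Y$. The generator of (\ref{GLL}) is
${\cal L}={\cal A}+\gamma{\cal S}$, with
\begin{equation}
{\cal A}=Y\cdot\nabla_X-\nabla\Phi\cdot\nabla_Y,\qquad
{\cal S}=\Theta\nabla_Y^2-Y\cdot\nabla_Y .
\end{equation}
With respect to the equilibrium weight, $\cal A$ is antisymmetric, and $\cal S$
is symmetric and nonpositive. Moreover, $\cal S$ annihilates functions of $X$,
and ${\cal S}P=-P$ if $P$ is linear in $Y$.

For a real $P$ of this kind and $\Rea s>0$, put $f=(s-{\cal L})^{-1}P$. The
Laplace transform of the autocorrelation of $P$ is
$\hat C_P(s)=\langle Pf\rangle$, and
\begin{equation}\label{Re}
\Rea\hat C_P=(\Rea s)\,\langle|f|^2\rangle
+\gamma\,\langle f^*(-{\cal S})f\rangle .
\end{equation}
The Schwarz inequality for the form $-\cal S$ gives
$|\hat C_P|^2=|\langle P(-{\cal S})f\rangle|^2
\le\langle P^2\rangle\langle f^*(-{\cal S})f\rangle
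\le\langle P^2\rangle|\hat C_P|/\gamma$. Hence
\begin{equation}\label{basic}
|\hat C_P(s)|\le\langle P^2\rangle/\gamma ,
\end{equation}
and this bound persists as $\Rea s\to0$.

For the first bound in (\ref{bounds}) we write
\begin{equation}
Q=P+\frac d{dt}\big(\langle X\rangle^\perp\!\cdot X\big),\qquad
P=(X-\langle X\rangle)^\perp\!\cdot Y .
\end{equation}
For real $s>0$ and any stationary variable $O$,
\begin{equation}
\hat C_O(s)=\frac{s^2}2\int_0^\infty dt\,e^{-st}
\Big\langle\Big(\int_0^tO\,dt'\Big)^2\Big\rangle .
\end{equation}
Thus $\hat C_O^{1/2}$ obeys the triangle inequality in $O$. For the time
derivative of a stationary variable with finite variance, $\hat C_O$ is of
order $s$. Letting $s\to0$ gives $\hat C_Q(0)\le\langle P^2\rangle/\gamma$.
Since $\langle P^2\rangle=\Theta L(w-w_0)$, this is the first bound.

For the second bound take $f=(s-{\cal L})^{-1}Q$ with real $s>0$, and put
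$\tau={\cal A}Q=-\partial_\alpha\Phi$. Moving $s-\cal L$ onto $Q$ gives
\begin{equation}
\langle Q^2\rangle=\langle Q\,(s-{\cal L})f\rangle
=\big\langle[(s+\gamma)Q+\tau]\,f\big\rangle .
\end{equation}
The variables $Q$ and $\tau$ are orthogonal eigenfunctions of the positive
operator $s-\gamma\cal S$, with eigenvalues $s+\gamma$ and $s$. By (\ref{Re}),
$\langle f(s-\gamma{\cal S})f\rangle=\hat C_Q(s)$. The Schwarz inequality for
this operator therefore gives
\begin{equation}
\langle Q^2\rangle^2\le\hat C_Q(s)
\left[(s+\gamma)\langle Q^2\rangle+\langle\tau^2\rangle/s\right].
\end{equation}
Rotations preserve the volume element, so partial integration gives
$\langle\tau^2\rangle=\Theta\langle\partial_\alpha^2\Phi\rangle
=\Omega^2\langle Q^2\rangle$. With (\ref{Kubo}) it follows that
\begin{equation}
\int_{-\infty}^\infty\frac{d\omega}\pi\,\frac{s}{s^2+\omega^2}\,
\Rea\sigma(\omega)=\sigma(is)\ \ge\ \frac{\sigma_0\,w}{s+\gamma+\Omega^2/s}.
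\end{equation}
The left side is an average of $\Rea\sigma$ and cannot exceed its maximum. The
choice $s=\Omega$, or $s\to0$ if $\Omega=0$, gives the second bound.

\begin{thebibliography}{99}

\bibitem{GVK94} Gorshunov B P et al 1994 {\it Phys. Rev. Lett.} {\bf 73} 308

\bibitem{SDA95} Schwartz A et al 1995 {\it Phys. Rev.} {\bf B 52} 5643

\bibitem{ABB74} Allender D, Bray J W and Bardeen J 1974 {\it Phys. Rev.}
{\bf B 9} 119

\bibitem{TS78} Takada S and Sakai E 1978 {\it Prog. Theor. Phys.} {\bf 59} 1802

\bibitem{JS82} J\'erome D and Schulz H J 1982 {\it Adv. Phys.} {\bf 31} 299

\bibitem{FRV74} Fukuyama H, Rice T M and Varma C M 1974 {\it Phys. Rev. Lett.}
{\bf 33} 305

\bibitem{Sch80} Schulz H J 1980 {\it Solid State Commun.} {\bf 34} 455;
1980 {\it J. Phys. Soc. Japan} {\bf 49} Suppl. A 861

\bibitem{W99} Wonneberger W 1999 {\it AC--Conductivity of Pinned Charge Density
Wave Fluctuations in Quasi One--Dimensional Conductors}, arXiv:cond-mat/9901281

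\bibitem{FL78} Fukuyama H and Lee P A 1978 {\it Phys. Rev.} {\bf B 17} 535

\bibitem{LR79} Lee P A and Rice T M 1979 {\it Phys. Rev.} {\bf B 19} 3970

\bibitem{FV81} Feigel'man M V and Vinokur V M 1981 {\it Phys. Lett.}
{\bf 87A} 53

\bibitem{AR94} Aleiner I L and Ruzin I M 1994 {\it Phys. Rev. Lett.}
{\bf 72} 1056

\bibitem{Fo02} Fogler M M 2002 {\it Phys. Rev. Lett.} {\bf 88} 186402

\bibitem{MPV07} Mirlin A D, Polyakov D G and Vinokur V M 2006
arXiv:cond-mat/0612663; Rosenow B, Glatz A and Nattermann T 2006
arXiv:cond-mat/0610426

\bibitem{DGH17} Delacr\'etaz L V, Gout\'eraux B, Hartnoll S A and Karlsson A
2017 {\it Phys. Rev.} {\bf B 96} 195128

\bibitem{OF24} O'Brien M C and Fradkin E 2024 arXiv:2410.16375

\bibitem{B04} Bartosch L 2004 {\it Europhys. Lett.} {\bf 65} 68

\bibitem{SP76} Sham L J and Patton B R 1976 {\it Phys. Rev.} {\bf B 13} 3151

\bibitem{TF94} Turgut S and Falicov L M 1994 {\it Phys. Rev.} {\bf B 49} 14043

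\bibitem{PRR02} Pouget J P, Ravy S, Rouzi\`ere S and Brazovskii S 2002
{\it J. Phys. IV France} {\bf 12} Pr9--9

\bibitem{FL60} Frisch H L and Lloyd S P 1960 {\it Phys. Rev.} {\bf 120} 1175

\bibitem{H65} Halperin B I 1965 {\it Phys. Rev.} {\bf 139} A104

\bibitem{K76} Kotani S 1976 {\it Publ. RIMS Kyoto Univ.} {\bf 12} 447

\bibitem{LGP88} Lifshits I M, Gredeskul S A and Pastur L A 1988
{\it Introduction to the Theory of Disordered Systems} (New York: Wiley)

\bibitem{CT16} Comtet A and Tourigny Y 2016 arXiv:1601.01822

\bibitem{N83} Nieuwenhuizen Th M 1983 {\it Physica} {\bf 120A} 468

\bibitem{BL76} Brascamp H J and Lieb E H 1976 {\it J. Funct. Anal.} {\bf 22} 366

\bibitem{CK86} Campanino M and Klein A 1986 {\it Commun. Math. Phys.}
{\bf 104} 227

\bibitem{HP08} Hairer M and Pavliotis G A 2008 {\it J. Stat. Phys.}
{\bf 131} 175

\bibitem{M65} Mori H 1965 {\it Prog. Theor. Phys.} {\bf 34} 399

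\end{thebibliography}
\end{document}
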